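# Seed-banks and finite time extinction in random catalytic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Lévy random measures, used as catalysts, drive one-dimensional super-Brownian motion to extinction in finite time. Dawson, Fleischmann and Mueller [*Ann. Probab.* **28** (2000) 603–642] proved extinction for stable catalysts and compactly supported initial states. We give a necessary and sufficient condition on the Laplace exponent $\Phi$ of the catalyst, with threshold $(\log\lambda)^{1/2}\log\log\lambda$. If the condition fails, the population survives almost surely. Extinction from every finite initial state holds exactly when $\Phi(\lambda)$ is at least of order $(\log\lambda)^{3/2}$. We also characterise compactness of the range, for which Dawson, Li and Mueller gave separate sufficient conditions in each direction, and we solve the extinction problem for bounded i.i.d. catalysts on $\mathbb Z^d$. The proofs treat regions with little catalyst as seed-banks, which empty at a linear rate and hence in logarithmic time.

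## 1. Introduction

Classical super-Brownian motion started from a finite mass dies out in finite time. This may change if individuals branch only in the presence of a *catalyst*. Mass sitting in a catalyst-free region is not exposed to the fluctuations that cause extinction, and with a single point catalyst the population never dies [10].

Random catalysts on the line were introduced by Dawson and Fleischmann [4, 5]. The basic examples are random measures with stationary independent increments. When such a measure has no drift and infinitely many atoms in each interval, the catalyst is dense but occupies a null set. It is then far from clear which of the two behaviours prevails. We begin with what is known.

In 1995, Dawson, Li and Mueller [7] studied the range of the process for these catalysts. They gave sufficient conditions for compactness, which cover all stable catalysts, and other sufficient conditions for noncompactness.

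In 2000, Dawson, Fleischmann and Mueller [6] proved finite time extinction for stable catalysts and compactly supported initial states. They also treated a power law catalyst and a super-random walk in an i.i.d. catalyst. Their method divides time into stages and separates the paths that meet enough catalyst from those that do not.

On the analytic side, Kondratiev and Véron [12] and Belaud, Helffer and Véron [1] bounded extinction times for heat equations with degenerate sublinear absorption by sums over successive heights of the solution. Belaud and Shishkov [2] obtained a Dini condition for potentials that vanish at one point, and Marcus and Shishkov [13] studied propagation of singularities under fading absorption. Recent extinction and support results such as [14] compare the branching mechanism with a spatially homogeneous one, which is impossible for an atomic catalyst.

Thus extinction is known for particular random media. To our knowledge, no necessary and sufficient condition has been given, on the line or on the lattice.

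Our approach comes from population genetics. Blath, González Casanova, Kurt and Wilke-Berenguer [3] added to Kingman's coalescent a *seed-bank*, in which lineages cannot merge and which they leave at a linear rate. A bank holding $n$ lineages needs a time of order $\log n$ to empty, and so their coalescent does not come down from infinity. For their lower bound they discard lineages that leave the bank. For their upper bound they switch off coalescence below a threshold.

We apply both devices to the dual equation of the catalytic process. An interval of length $r$ with catalyst mass $\varepsilon$ acts as a bank of capacity about $1/\varepsilon$ and exit rate $r^{-2}$. It therefore empties in a time of order $r^2\log(1/\varepsilon)$. As in [6] and [1, 12], we proceed in stages. The new task is to find the best sequence of banks in a random medium, and it turns out to run through exceptional points. With $\Phi$ the Laplace exponent of the catalyst, we obtain the following.

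- Compactly supported populations die out if and only if an explicit series converges (Theorem 3.1). For $\Phi(\lambda)\sim(\log\lambda)^{1/2}(\log\log\lambda)^p$ this means $p>1$.
- Every finite population dies out if and only if $\liminf_{\lambda\to\infty}\Phi(\lambda)(\log\lambda)^{-3/2}>0$ (Theorem 3.5). In particular, the compactness assumption of [6] can be dropped for stable catalysts, but not for the gamma catalyst.
- The range is compact if and only if $\int^\infty d\lambda/(\lambda\log\lambda\,\Phi(\lambda))<\infty$ (Theorem 4.1).
- On $\mathbb Z^d$, with i.i.d. rates $a_x\in[0,1]$, the two extinction criteria are $\mathbb E[(\log^+\log(1/a_0))^d]<\infty$ and $\mathbb E[1/a_0]<\infty$ (Theorem 5.1).

We consider only catalysts that are constant in time. The planar problem with a moving catalyst, left open in [9], is not addressed.

In Section 2, we introduce the model and prove estimates for its dual equation.

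In Section 3, we establish the two extinction criteria on the line. A counting argument is deferred to the Appendix.

Section 4 concerns the range, and Section 5 the lattice. The latter can be read on its own.

## 2. Super-Brownian motion with a Lévy catalyst

### 2.1. The model and its dual equation

**Definition 2.1** (Lévy catalyst). Let
$$\Phi(\lambda)=\alpha\lambda+\int_0^\infty(1-e^{-\lambda z})\,\nu(dz),\qquad \alpha\ge0,\quad\int_0^\infty(1\wedge z)\,\nu(dz)<\infty,$$
and suppose that $\Phi\not\equiv0$. The *Lévy catalyst* with exponent $\Phi$ is the random measure $\rho$ on $\mathbb R$ such that
$$\mathbb E\exp\Big(-\int f\,d\rho\Big)=\exp\Big(-\int\Phi(f(x))\,dx\Big),\qquad f\ge0.$$

We assume that $\int_1^\infty z^\delta\nu(dz)<\infty$ for some $\delta>0$. Then $\rho$ grows at most polynomially. This is needed only to define the process.

Markov's inequality and the bound $\mathbb Ee^{-\lambda Z}\le\mathbb P(Z\le\varepsilon)+e^{-\lambda\varepsilon}$ give
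$$\mathbb P\big(\rho([0,r])\le\varepsilon\big)\le e^{1-r\Phi(1/\varepsilon)},\qquad \mathbb P\big(\rho([0,r])\le e^{-\ell}\big)\ge e^{-r\Phi(e^{2\ell})}-\exp(-e^\ell).\tag{2.1}$$

Let $B$ be standard Brownian motion. We write $\Pi_x$ for its law and expectation, $T_z$ for its hitting times and $L^z_t$ for its occupation densities. Put $A_t=\int L_t^z\,\rho(dz)$. If $T$ is the exit time of $I=(a,b)$, the formula for the Green function shows that
$$\Pi_x[A_T]\le\min\{|I|/2,\;2(x-a)\}\,\rho(I),\qquad x\in I.\tag{2.2}$$

Given $\rho$, *catalytic super-Brownian motion* $X$ is a right-continuous Markov process of finite measures. We denote its law from $X_0=\mu$ by $P_\mu$. We use the following standard description [4, 5, 6, 7, 8]. The total mass is a martingale, and for bounded continuous $\varphi,\psi\ge0$,
$$E_\mu\exp\Big(-\langle X_t,\varphi\rangle-\int_0^t\langle X_s,\psi\rangle\,ds\Big)=e^{-\langle\mu,v(t,\cdot)\rangle}.$$
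Here $v$ is continuous, and it is the unique nonnegative solution, bounded on bounded time intervals, of
$$v(t,x)+\Pi_x\int_0^tv(t-s,B_s)^2\,dA_s=\Pi_x\Big[\varphi(B_t)+\int_0^t\psi(B_s)\,ds\Big].$$
By the Markov property and integration by parts,
$$\exp\Big(-\int_0^rv(t-s,B_s)\,dA_s\Big)\,v(t-r,B_r),\qquad 0\le r\le t,\tag{2.3}$$
is a bounded supermartingale. It is a martingale until $B$ enters $\{\psi>0\}$.

Two cases will be needed. For $\varphi\equiv\lambda$ and $\psi=0$, call the solution $V^\lambda$. It is at most $\lambda$, it increases with $\lambda$, and by Jensen's inequality it is nonincreasing in $t$. With $u=\sup_\lambda V^\lambda$,
$$P_\mu(X_t=0)=e^{-\langle\mu,u(t,\cdot)\rangle}.\tag{2.4}$$
We say that $X$ *dies out* if $X_t=0$ for some $t$, and that it *survives* otherwise. Zero is absorbing. Hence $X$ dies out almost surely if $\langle\mu,u(t,\cdot)\rangle\to0$, and it survives almost surely if $\langle\mu,u(t,\cdot)\rangle=\infty$ for all $t$.

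For $\varphi=0$ and $\psi(x)=\lambda\min\{(x-b)^+,1\}$, call the solution $U_b^\lambda$. It is at most $\lambda t$, and it is nondecreasing in $t$ and $\lambda$. Let the *range* $\mathcal R$ be the closed support of $\int_0^\infty X_s\,ds$. As in Iscoe [11], put $W_b=\sup_{\lambda,t}U_b^\lambda(t,\cdot)$. Then
$$P_\mu\big(\mathcal R\subset(-\infty,b]\big)=e^{-\langle\mu,W_b\rangle}.\tag{2.5}$$
By right-continuity of $X$, we have $W_b=\infty$ on $(b,\infty)$.

### 2.2. Seed-banks

Formally, $\partial_tu=\frac12u''-\rho u^2$ and $u(0,\cdot)=\infty$. Thus $u$ plays the part of the number of lineages in a coalescent started from infinity, and mergers require catalyst. The lower bounds rest on the next two lemmas.

**Lemma 2.2.** *Let $0<\Lambda<\infty$.*

(i) *If $u(s,z)\ge\Lambda$ and $\sigma=\inf\{r\ge t:B_r=z\}$, then $u(s+t,x)\ge\Lambda\,\Pi_x[e^{-\Lambda A_\sigma}]$.*

(ii) *If $W_b(z)\ge\Lambda$, then $W_b(x)\ge\Lambda\,\Pi_x[e^{-\Lambda A_{T_z}}]$.*

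(iii) *Let $f$ be $u(s,\cdot)$ or $W_b$. If $|z-x|<\delta$, then*
$$f(x)\ge\frac14\min\Big\{f(z),\ \frac1{4\delta\,\rho((x-\delta,x+\delta))}\Big\}.$$

*Proof.* In (i) and (ii) we may assume that the hypothesis is strict, by continuity in $\Lambda$.

For (i), choose $\lambda$ with $V^\lambda(s,z)\ge\Lambda$. Let $\tau$ be the first $r$ with $V^\lambda(s+t-r,B_r)\ge\Lambda$. Since $V^\lambda(0,\cdot)=\lambda\ge\Lambda$, we have $\tau\le s+t$. Monotonicity in time gives $\tau\le\sigma$. Before $\tau$, the integrand in (2.3) is at most $\Lambda$. Optional stopping proves (i).

For (ii), choose $\lambda$ and $s$ with $U_b^\lambda(s,z)\ge\Lambda$. The same stopping argument gives
$$U_b^\lambda(t,x)\ge\Lambda\,\Pi_x[e^{-\Lambda A_{T_z}};\,T_z\le t-s].$$
Now let $t\to\infty$.

For (iii), let $T$ be the exit time of $I=(x-\delta,x+\delta)$. By (2.2),
$$\Pi_x[e^{-\Lambda A_{T_z}}]\ge\Pi_x(T_z<T)-\Lambda\Pi_x[A_T]\ge\tfrac12-\Lambda\delta\rho(I).$$
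Apply (i) with $t=0$, or (ii). ∎

**Lemma 2.3** (Lifetime of a bank). *There are absolute constants $c_0,r_0,\ell_0>0$ with the following property. Let $I$ be an open interval with midpoint $x$ and length $r\le r_0$. Suppose that $\rho(I)\le e^{-\ell}$, where $\ell\ge\ell_0$, and that $u(s,z)\ge e^\ell$ for some $z\in I$. Then*
$$u(s+c_0\ell r^2,x)\ge e^{\ell/2}.$$

*Proof.* We discard all paths that leave $I$. Let $T$ be the exit time of $I$ and $I'$ its middle half. By scaling, there is an absolute $p\in(0,1/8]$ such that, for $x'\in I'$,
$$\Pi_{x'}(T>r^2,\ B_{r^2}\in I')\ge2p,\qquad\Pi_{x'}(T_z<T)\ge2p.$$
Take $r_0=2p$ and $\Lambda=e^\ell$. Then $\Lambda\Pi_{x'}[A_T]\le p$ by (2.2). So each of the two events retains mass at least $p$ when weighted by $e^{-\Lambda A_{r^2}}$ and $e^{-\Lambda A_{T_z}}$, respectively.

The Markov property and Lemma 2.2(i) now give $u(s+nr^2,x)\ge e^\ell p^{n+1}$. Choose the largest integer $n$ with $p^{n+1}\ge e^{-\ell/2}$. For large $\ell$, it is at least a constant multiple of $\ell$. ∎

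### 2.3. Fences

For the upper bounds, fix the levels
$$y_k=e^{k/8},\qquad\varepsilon_k=e^{-y_k},\qquad\Lambda_k=\varepsilon_k^{-4},\qquad k\ge3.$$
They satisfy $\varepsilon_k<1/4$ and $\Lambda_{k+1}\le\Lambda_k/\varepsilon_k$.

**Definition 2.4** (Fence). A bounded interval $J=(a,a')$ is a *$k$-fence for $x$* if
$$\rho([a+\varepsilon_k,x])\ge\varepsilon_k\quad\text{and}\quad\rho([x,a'-\varepsilon_k])\ge\varepsilon_k.$$

**Lemma 2.5.** *Let $J$ be a $k$-fence for $x$, and put $\theta=4y_k|J|^2$.*

(i) *If $t>\theta$ and $V^\lambda(t,x)\ge2\Lambda_k$, then $V^\lambda\ge2\Lambda_{k+1}$ somewhere in $[t-\theta,t]\times J$.*

(ii) *If $J\subset(-\infty,b)$ and $U_b^\lambda(t,x)\ge2\Lambda_k$, then $U_b^\lambda(t,\cdot)\ge2\Lambda_{k+1}$ somewhere in $J$.*

*Proof.* Let $T$ be the exit time of $J=(a,a')$. We first show that
$$\Pi_x[e^{-\Lambda_kA_T}]\le\varepsilon_k^2,\qquad\Pi_x(T>\theta)\le\varepsilon_k^2.\tag{2.6}$$
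The function $h(z)=\Pi_z[e^{-\Lambda_kA_{T_{a'}}}]$ is nondecreasing on $(-\infty,a']$. By the Markov property,
$$1-h(x)=\Lambda_k\Pi_x\int_0^{T_{a'}}h(B_s)\,dA_s=\Lambda_k\int_{(-\infty,a')}2(a'-x\vee z)\,h(z)\,\rho(dz)\ge2\Lambda_k\varepsilon_k^2\,h(x).$$
Hence $h(x)\le\varepsilon_k^2/2$. Adding the same bound for $a$ proves the first inequality. For the second, note that $\Pi_z(T>|J|^2)\le1/2$ for all $z$, and that $2^{-\lceil3y_k\rceil}\le\varepsilon_k^2$.

Suppose that the conclusion of (i) fails. Stop (2.3) at the earliest of $T$, $\theta$ and the first $r$ with $V^\lambda(t-r,B_r)\le\Lambda_k$. In effect, this ignores all branching below the height $\Lambda_k$. By continuity and (2.6),
$$V^\lambda(t,x)\le\Lambda_k+2\Lambda_{k+1}\cdot2\varepsilon_k^2\le(1+4\varepsilon_k)\Lambda_k<2\Lambda_k,$$
which is a contradiction.

If the conclusion of (ii) fails, then $U_b^\lambda\le2\Lambda_{k+1}$ on $[0,t]\times\bar J$. Repeat the argument without stopping at $\theta$. The threshold $\Lambda_k$ is reached by time $t$, because $U_b^\lambda(0,\cdot)=0$. ∎

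We shall use fences built on grids. Given mesh sizes $h_k\ge\varepsilon_k$, call the intervals $[ih_k,(i+1)h_k)$ the *$k$-cells*. Starting next to the cell of $x$, collect consecutive cells to the right until their total mass is at least $\varepsilon_k$, and then add one more cell. Do the same to the left. Both half-lines have infinite mass almost surely, so this procedure terminates.

The interior of the union of these cells and the cell of $x$ is a $k$-fence $J_k(x)$. It consists of $N_k(x)\ge5$ cells. A *chain from $x$ at level $j$* is a sequence with $x_j=x$ and $x_{k+1}\in J_k(x_k)$ for $k\ge j$. Its *duration* is
$$4\sum_{k\ge j}y_kh_k^2N_k(x_k)^2.$$

**Corollary 2.6.** *If every chain from $x$ at level $j$ has duration less than $t$, then $u(t,x)\le2\Lambda_j$.*

*Proof.* Otherwise $V^\lambda(t,x)\ge2\Lambda_j$ for some $\lambda$. Apply Lemma 2.5(i) repeatedly. Every finite piece of a chain can be extended, so the time used always stays below $t$. We thus find points where $V^\lambda\ge2\Lambda_k$ for every $k$. This contradicts $V^\lambda\le\lambda$. ∎

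The last lemma of this section turns finite bounds into convergence to zero.

**Lemma 2.7.** *Let $w\ge0$ be a locally bounded random function such that the law of $w(x)$ does not depend on $x$. Suppose that, for every bounded open interval $I$ with exit time $T$,*
$$w(x)\le\Pi_x\Big[\exp\Big(-\int_0^Tw(B_s)\,dA_s\Big)w(B_T)\Big],\qquad x\in I.\tag{2.7}$$
*Then $w\equiv0$ almost surely.*

*Proof.* Dropping the exponential shows that $w$ is convex. A nonconstant convex function tends to infinity in at least one direction. By Fatou's lemma, each direction has probability at most $\mathbb P(w(0)>K)$, for every $K$. So $w$ is almost surely a constant $c$. Taking $I$ with $\rho(I)>0$ in (2.7) gives $c\le c\,\Pi_x[e^{-cA_T}]$, and hence $c=0$. ∎

## 3. Finite time extinction on the line

### 3.1. Compactly supported initial states

Put
$$F(s)=\Phi(\exp(e^s)),\qquad g(s)=\frac{s^2e^s}{F(s)^2},\qquad S=\sum_{m\ge0}\ \max_{2^m\le s\le2^{m+1}}g(s).$$

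**Theorem 3.1.** *The following holds for almost every $\rho$.*

(i) *If $S<\infty$, then $X$ dies out $P_\mu$-almost surely for every compactly supported $\mu$.*

(ii) *If $S=\infty$, then $X$ survives $P_\mu$-almost surely for every finite $\mu\ne0$.*

If $g$ is eventually monotone, the condition $S<\infty$ reads
$$\int^\infty\frac{\log\log\lambda}{\lambda\,\Phi(\lambda)^2}\,d\lambda<\infty.$$

The two parts are Propositions 3.4 and 3.2 below. Before the proofs, we explain informally where the series comes from. A typical bank of mass $\exp(-e^s)$ has length $1/F(s)$, and so it lasts for a time $e^s/F(s)^2$. In the critical regime, about $e^{s/2}$ locations are available at this level. The best of them is therefore longer than a typical one by a factor of order $s$, and it lasts for a time $g(s)$.

Such a choice cannot be made at every level, since each bank must lie close to the previous one. It can be made a bounded number of times whenever $s$ doubles. This accounts for the maximum in $S$.

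**Proposition 3.2.** *If $S=\infty$, then almost surely $u(t,x)=\infty$ for all $t$ and $x$.*

*Proof.* *Step 1: Choice of levels.* Take a maximiser of $g$ in each interval $[2^m,2^{m+1}]$, and discard those at which $g<2^{-m}$. Then keep a suitable residue class of $m$ modulo 4. This gives points $s_i$ and numbers $g_i=g(s_i)\wedge1$ such that
$$s_{i+1}\ge8s_i,\qquad g_i\ge1/s_i,\qquad\sum_ig_i=\infty.$$
Set $\ell_i=e^{s_i}/2$ and $r_i=\frac18(g_ie^{-s_i})^{1/2}$. Then
$$\sum_i\ell_ir_i^2=\infty,\qquad r_i\Phi(e^{2\ell_i})\le s_i/8.$$
Call an open interval of length $r_i$ and mass at most $e^{-\ell_i}$ an *$i$-bank*. By (2.1), for large $i$ a given interval of that length is an $i$-bank with probability at least $\frac12e^{-s_i/8}$.

*Step 2: Existence of nested banks.* Divide the line into intervals of length $r_{i-1}/2$. We have $r_{i-1}/r_i\ge s_i^{-1/2}e^{7s_i/16}$. So for large $i$, each grid interval contains at least $e^{s_i/4}$ disjoint intervals of length $r_i$. By independence, it contains no $i$-bank with probability at most $\exp(-\frac12e^{s_i/8})$.

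Only $O(ie^{s_i})$ grid intervals meet $[-i,i]$. By the Borel–Cantelli lemma, almost surely, for all large $i$ every open subinterval of $[-i,i]$ of length $r_{i-1}$ contains an $i$-bank.

*Step 3: Emptying the banks in turn.* Fix $x$ and $\delta>0$. For all large $j$, Step 2 provides banks
$$(x-\delta,x+\delta)\supset I_j\supset I_{j+1}\supset\cdots,$$
where $I_i$ is an $i$-bank with midpoint $z_i$. Start from $u(0,\cdot)=\infty$, and apply Lemma 2.3 to $I_n,I_{n-1},\dots,I_j$ in this order. This is possible because $\ell_{i+1}/2\ge\ell_i$. We obtain
$$u\Big(c_0\sum_{i=j}^n\ell_ir_i^2,\ z_j\Big)\ge e^{\ell_j/2}.$$
Letting $n\to\infty$ shows that $u(t,z_j)\ge e^{\ell_j/2}$ for every $t$. Now apply Lemma 2.2(iii), and let $j\to\infty$ and then $\delta\to0$. Since $\delta\rho((x-\delta,x+\delta))\to0$, it follows that $u(t,x)=\infty$. ∎

For the converse we must control all chains at once, including those that cross atoms of $\rho$. The next lemma is proved in the Appendix.

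**Lemma 3.3.** *Suppose that $h_k\ge\max\{1/\Phi(1/\varepsilon_k),\,1/y_k\}$ and $h_{k+1}\le qh_k$ for all $k\ge3$, where $q<1$. Then there is a constant $K$ such that, almost surely, for all large $m$, every chain from a point of $[-m,m]$ at level $n=2^m$ satisfies*
$$\sum_{k=n}^{2n-1}N_k(x_k)\le Kn.$$

**Proposition 3.4.** *If $S<\infty$, then almost surely $u(t,\cdot)$ is locally bounded for every $t>0$, and $u(t,x)\downarrow0$ as $t\to\infty$ for every $x$.*

*Proof.* *Step 1: Choice of mesh sizes.* Let $\mathcal B_m=\{2^m,\dots,2^{m+1}-1\}$ for $m\ge3$, and define
$$b_k=\max\{1/\Phi(1/\varepsilon_k),\,1/y_k\},\qquad\alpha_m=\max_{k\in\mathcal B_m}k^2y_kb_k^2.$$
Since $k^2y_k/\Phi(1/\varepsilon_k)^2=64\,g(k/8)$, we have $\sum_m\alpha_m<\infty$. Put
$$h_k=\sup_{l\ge k}e^{(l-k)/32}b_l.$$
Then $y_kh_k^2\le\sup_{l\ge k}y_lb_l^2<\infty$, and Lemma 3.3 applies with $q=e^{-1/32}$. Moreover,
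$$\beta_m:=4^m\max_{k\in\mathcal B_m}y_kh_k^2\le\sum_{m'\ge m}4^{m-m'}\alpha_{m'},$$
so that $\sum_m\beta_m<\infty$.

*Step 2: Local boundedness.* Let $m$ be large, and consider a chain from $x\in[-m,m]$ at level $2^m$. By Lemma 3.3, the levels in $\mathcal B_m$ contribute at most $4K^2\beta_m$ to its duration. They move the chain by at most $K2^mh_{2^m}$, which is less than 1 for large $m$. So Lemma 3.3 applies again with $m+1$, and so on.

The total duration is thus at most $t_m=4K^2\sum_{m'\ge m}\beta_{m'}$. By Corollary 2.6,
$$u(t,x)\le2\Lambda_{2^m}\qquad\text{for }|x|\le m,\ t>t_m.$$
Since $t_m\to0$, the first assertion follows.

*Step 3: Convergence to zero.* Let $w=\lim_{t\to\infty}u(t,\cdot)$, and let $T$ be the exit time of a bounded interval containing $x$. Stop (2.3) at $T\wedge s$ and let $\lambda\to\infty$. For $t>s$, dominated convergence gives
$$u(t,x)\le\Pi_x\Big[\exp\Big(-\int_0^{T\wedge s}w(B_r)\,dA_r\Big)\,u(t-s,B_{T\wedge s})\Big].$$
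Letting $t\to\infty$ and then $s\to\infty$ yields (2.7). The law of $w(x)$ does not depend on $x$, because $\rho$ is stationary. Lemma 2.7 gives $w\equiv0$. ∎

Theorem 3.1 now follows from (2.4), using dominated convergence in part (i).

### 3.2. Arbitrary finite initial states

If the support of $\mu$ is unbounded, some mass may start inside exceptionally good banks far from the origin. This produces a second threshold.

**Theorem 3.5.** *Let $\kappa=\liminf_{\lambda\to\infty}\Phi(\lambda)(\log\lambda)^{-3/2}$.*

(i) *If $\kappa>0$, then for each finite $\mu$ and almost every $\rho$, the process dies out $P_\mu$-almost surely.*

(ii) *If $\kappa=0$, then there is a deterministic finite $\mu$ such that, for almost every $\rho$, the process survives $P_\mu$-almost surely.*

*Proof.* (i) There is $c>0$ with $\Phi(e^y)\ge cy^{3/2}$ for $y\ge1$. In particular $S<\infty$, so $u(t,x)\downarrow0$. By stationarity, Fubini's theorem and dominated convergence, it suffices to show that $\mathbb Eu(t,0)<\infty$ for some $t$.

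Let $H=\max\{1,7/c\}$ and fix $j\ge3$. Use the mesh sizes $h_k=Hy_j^{1/2}/y_k$ for $k\ge j$, and put $R=5\sum_{k\ge j}h_k$. Let $G_j$ be the event that, for every $k\ge j$, each $k$-cell meeting $[-R,R]$ has mass at least $\varepsilon_k$.

On $G_j$, induction shows that every chain from 0 at level $j$ has $N_k(x_k)=5$ for all $k$. Its duration is then
$$100H^2\sum_{k\ge j}y_j/y_k<t:=1000H^2.$$
Hence $u(t,0)\le2\Lambda_j$ on $G_j$.

At most $Cy_k$ of the $k$-cells meet $[-R,R]$, where $C$ denotes an absolute constant. By (2.1),
$$\mathbb P(G_j^c)\le C\sum_{k\ge j}y_k\,e^{-7(y_jy_k)^{1/2}}\le Ce^{-6y_j}\sum_{k\ge3}y_ke^{-y_k^{1/2}}.$$
Since $\Lambda_{j+1}\le e^{5y_j}$, summing over $j$ gives $\mathbb Eu(t,0)<\infty$.

(ii) Choose $\ell_j\ge j$ and $\delta_j\to0$ with $\Phi(e^{2\ell_j})\le\delta_j\ell_j^{3/2}$. Increasing $\delta_j$ if necessary, assume that $\delta_j\ge\ell_j^{-1/2}$. Then $r_j=(\delta_j\ell_j)^{-1/2}\to0$.

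Call an integer *$j$-good* if the open interval of length $r_j$ centred at it has mass at most $e^{-\ell_j}$. For large $j$ these events are independent, and by (2.1) each has probability at least $e^{-\ell_j/8}$. Let $\mu_j$ be the uniform probability measure on $\{1,\dots,\lceil e^{\ell_j}\rceil\}$, and put
$$\mu=\sum_je^{-\ell_j/4}\mu_j.$$
By Chebyshev's inequality and the Borel–Cantelli lemma, almost surely the $j$-good integers have $\mu_j$-mass at least $\frac12e^{-\ell_j/8}$ for all large $j$. Lemma 2.3 with $s=0$ then gives
$$\langle\mu,u(c_0/\delta_j,\cdot)\rangle\ge\tfrac12e^{-\ell_j/4-\ell_j/8+\ell_j/2}\longrightarrow\infty.$$
As $c_0/\delta_j\to\infty$, we conclude that $\langle\mu,u(t,\cdot)\rangle=\infty$ for every $t$. ∎

**Examples 3.6.**

1. For a stable catalyst, $\Phi(\lambda)=\lambda^\gamma$ with $0<\gamma<1$. Every finite population dies out.
2. For the gamma catalyst, $\Phi(\lambda)=\log(1+\lambda)$. Compactly supported populations die out, but some finite population survives.
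3. Let $\alpha=0$ and $\nu((z,\infty))\sim(\log\frac1z)^{1/2}(\log\log\frac1z)^p$ as $z\to0$. Then $g(s)\sim s^{2-2p}$. Compactly supported populations die out if $p>1$ and survive if $p\le1$, although the catalyst is dense in both cases.

## 4. Compactness of the range

We now ask how far the population can travel. For this question the lengths of the banks are added up, rather than their lifetimes.

**Theorem 4.1.** *For almost every $\rho$ and every compactly supported $\mu\neq0$, the range $\mathcal R$ is $P_\mu$-almost surely compact if*
$$\int_e^\infty\frac{d\lambda}{\lambda\log\lambda\,\Phi(\lambda)}<\infty.\tag{4.1}$$
*Otherwise it is $P_\mu$-almost surely unbounded in both directions.*

*Proof.* Condition (4.1) says that $\int_0^\infty ds/F(s)<\infty$. By symmetry, we need only consider $\sup\mathcal R$.

*Step 1: Sufficiency.* Fix an integer $\xi_3$, and define
$$\xi_{k+1}=\varepsilon_k+\inf\{z>\xi_k:\rho((\xi_k,z])\ge\varepsilon_k\}.$$
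The strong Markov property of subordinators and (2.1) give
$$\mathbb E[\xi_{k+1}-\xi_k]\le\varepsilon_k+e/F(k/8).$$
Under (4.1), the limit $\xi_\infty$ is therefore finite almost surely.

Every $x\le\xi_k$ has a $k$-fence with right endpoint $\xi_{k+1}$. Let $b\ge\xi_\infty$. If $U_b^\lambda(t,x)\ge2\Lambda_3$ for some $x\le\xi_3$, then repeated use of Lemma 2.5(ii) shows that $U_b^\lambda(t,\cdot)$ is unbounded. This is impossible, so $W_b\le2\Lambda_3$ on $(-\infty,\xi_3]$.

Since $\xi_3$ was arbitrary, the decreasing limit $w=\lim_{b\to\infty}W_b$ is bounded. It is also stationary. Stop (2.3) at $T\wedge t$, where $T$ is the exit time of a bounded interval, and let $\lambda,t\to\infty$. For large $b$ this gives (2.7) with $W_b$ in place of $w$. Letting $b\to\infty$ gives (2.7) itself. Thus $w\equiv0$ by Lemma 2.7, and (2.5) shows that $\sup\mathcal R<\infty$ almost surely.

*Step 2: Crossing one bank.* Fix an integer $b$ and a rational $x\le b$. Put $D=b+1-x$ and $M=1+\rho([x-1,b+2])$. We claim that, for $\ell$ large in terms of $D$ and $M$, and for $x\le a<a'\le b+1$,
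$$\rho((a,a'))\le e^{-\ell}\ \text{ and }\ W_b(a')\ge e^\ell\quad\Longrightarrow\quad W_b(a)\ge e^{\ell/4}.\tag{4.2}$$
Let $\delta=e^{-\ell/2}$. If $a'-a<\delta$, put $z=a'$. Otherwise put $z=a+\delta/2$. In the latter case $\Pi_z(T_{a'}<T_a)\ge\delta/(2D)$, and (2.2) gives $\Pi_z[A_{T_a\wedge T_{a'}}]\le\delta e^{-\ell}$. Lemma 2.2(ii) with $\Lambda=e^\ell/(4D)$ yields
$$W_b(z)\ge\Lambda\Big(\frac\delta{2D}-\Lambda\delta e^{-\ell}\Big)=\frac{e^{\ell/2}}{16D^2}.$$
This bound also holds when $z=a'$. Lemma 2.2(iii) now gives $W_b(a)\ge e^{\ell/2}/(64D^2M)$, which proves (4.2).

*Step 3: Necessity.* Suppose that (4.1) fails, and put $\ell_k=4^k$. For $j\ge1$, let $\zeta_j=x$ and
$$\zeta_{k+1}=\inf\{z>\zeta_k:\rho((\zeta_k,z])>e^{-\ell_k}\},\qquad k\ge j.$$
The increments are independent. By (2.1), the increment $\zeta_{k+1}-\zeta_k$ is at least $1/\Phi(e^{2\ell_k})$ with probability at least $1/4$. These lower bounds are bounded in $k$ and have a divergent sum. Hence $\zeta_k\to\infty$ almost surely, for every $j$.

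Replace the first $\zeta_k\ge b+1$ by $b+1$, where $W_b=\infty$. For large $j$, downward induction using (4.2) gives $W_b(x)\ge e^{\ell_j/4}$. Thus $W_b(x)=\infty$. This holds simultaneously for all integers $b$ and rationals $x\le b$, and Lemma 2.2(iii) extends it to all real $x$. By (2.5), $\sup\mathcal R=\infty$ almost surely. ∎

## 5. Super-random walk in an i.i.d. catalyst

Let $(a_x)_{x\in\mathbb Z^d}$ be i.i.d. with values in $[0,1]$. Write $\Delta$ for the generator of rate one simple random walk and $|x|$ for the $\ell^1$-norm. The catalytic super-random walk $X$ satisfies (2.4) with $u=\sup_\lambda V^\lambda$, where now $V=V^\lambda$ is the bounded nonnegative solution of
$$\partial_tV=\Delta V-aV^2,\qquad V(0,\cdot)=\lambda.\tag{5.1}$$
As before, $V$ is nonincreasing in $t$.

A site with $a_x=0$ is a seed-bank in the sense of [3]. The next theorem says how often sites with small positive rates may occur. We use the convention $1/0=\infty$.

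**Theorem 5.1.** (i) *If $\mathbb E[(\log^+\log(1/a_0))^d]<\infty$, then for almost every catalyst, $X$ dies out almost surely from every finitely supported $\mu$. Otherwise, for almost every catalyst, it survives almost surely from every finite $\mu\ne0$.*

(ii) *If $\mathbb E[1/a_0]<\infty$, then for each finite $\mu$ and almost every catalyst, $X$ dies out almost surely. Otherwise there is a deterministic finite $\mu$ from which it survives almost surely, for almost every catalyst.*

*Proof.* *Step 1: Survival in* (i). Discarding all arrivals at $x$ in (5.1) gives $\partial_tV\ge-V-a_xV^2$. Hence
$$u(t,x)\ge e^{-t}/a_x.\tag{5.2}$$
For neighbours $x$ and $z$, the inequality $\partial_tV(t,z)\le0$ gives $V(t,x)\le2d\,(V(t,z)+V(t,z)^2)$. So $f=\log(2d(1+u(t,\cdot)))$ satisfies $f(x)\le2f(z)$. Consequently, for all $x$ and $z$,
$$f(z)\ge2^{-|x-z|}\big(\log(1/a_x)-t\big).$$
If the moment in (i) is infinite, the second Borel–Cantelli lemma gives infinitely many $x$ with $\log(1/a_x)\ge e^{|x|}$. Therefore $u\equiv\infty$.

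*Step 2: A finite bound.* If the moment is finite, then almost surely there is $C$ with $a_x\ge\exp(-C(4/3)^{|x|})$ for all $x$. Put
$$M_x=\exp\big(\tfrac32(C+1)(4/3)^{|x|}\big),\qquad Z(t,x)=M_x(1+1/t).$$
Since $a_xM_x^{2/3}>2$,
$$\partial_tZ-\Delta Z+aZ^2\ge(1+1/t)^2\big(a_xM_x^2-M_x-M_x^{4/3}\big)>0.$$
Also $Z>\lambda$ for small $t$ and for large $|x|$. Looking at a first point of contact shows that $V\le Z$. Hence $u\le Z$.

The limit $w=\lim_{t\to\infty}u(t,\cdot)$ thus satisfies $w(x)\le M_x$. Integrating (5.1) over $[t,t+1]$ and passing to the limits gives $\Delta w=aw^2$.

*Step 3: The limit vanishes.* Choose $\delta>0$ such that $p=\mathbb P(a_0<\delta)$ satisfies $4d\sqrt p<1$. Consider self-avoiding paths with $n$ sites and a given starting point. The probability that one of them has at least $n/2$ sites with $a_x<\delta$ is at most $(4d\sqrt p)^n$. Almost surely, for each starting point, this happens for only finitely many $n$.

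Suppose that $w(x_0)>0$. Since $\Delta w=aw^2$, there is a path with
$$w(x_{n+1})\ge w(x_n)+a_{x_n}w(x_n)^2.$$
It is self-avoiding, because $w$ increases strictly along it. For large $n$, at least half of its first $n$ sites have rate at least $\delta$. So $\delta w(x_{n_0})\ge e$ for some $n_0$. From then on, $\log(\delta w)$ at least doubles at each such site. Hence $\log(\delta w(x_n))\ge2^{n/2-n_0}$ for large $n$. As $\sqrt2>4/3$, this contradicts $w(x_n)\le M_{x_n}$. Therefore $w\equiv0$, which completes (i).

*Step 4: Proof of* (ii). Suppose that $\mathbb E[1/a_0]<\infty$, and let $m(t)=\mathbb EV(t,0)$. By stationarity and the Cauchy–Schwarz inequality,
$$m'(t)=-\mathbb E[a_0V(t,0)^2]\le-m(t)^2/\mathbb E[1/a_0].$$
Thus $\mathbb E\langle\mu,u(t,\cdot)\rangle\le\mu(\mathbb Z^d)\,\mathbb E[1/a_0]/t$, and extinction follows.

If $\mathbb E[1/a_0]=\infty$, the law of large numbers provides uniform probability measures $\mu_j$ on finite boxes with $\mathbb P(\langle\mu_j,1/a\rangle<4^j)\le2^{-j}$. For $\mu=\sum_j2^{-j}\mu_j$, the Borel–Cantelli lemma and (5.2) give $\langle\mu,u(t,\cdot)\rangle=\infty$ for all $t$, almost surely. ∎

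## Appendix

*Proof of Lemma 3.3.* Let $n=2^m$, with $m$ so large that $h_n\le1$. All sums and products over $k$ below run from $n$ to $2n-1$. The *pattern* of a chain records, for each such $k$, the $k$-cell of $x_k$ and the numbers of cells of $J_k(x_k)$ on its two sides.

We first count the patterns with given sizes $N_k\ge5$. There are at most $4m/h_n$ choices for the first cell, and at most $N_k$ ways to place the $k$th fence around its cell. That fence meets at most $2N_kh_k/h_{k+1}$ cells of the next level. The ratios of mesh sizes telescope, and $1/h_{2n-1}\le y_{2n}=e^{n/4}$. So the number of patterns is at most
$$4m\,e^{n/4}\prod_k2N_k^2.\tag{A.1}$$

Next fix a pattern. From its $k$th fence remove the cell of $x_k$ and the two outermost cells on each side. What remains is a deterministic set $D_k$ of Lebesgue measure $(N_k-5)h_k$. If the pattern occurs, the construction of the fences forces $\rho(D_k)\le2\varepsilon_k$ for all $k$. By Markov's inequality, this has probability at most
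$$e^{2n}\,\mathbb E\exp\Big(-\sum_k\frac{\rho(D_k)}{\varepsilon_k}\Big)=e^{2n}\exp\Big(-\int\Phi\Big(\sum_k\frac{\mathbf 1_{D_k}(x)}{\varepsilon_k}\Big)dx\Big).$$

The sets $D_k$ may overlap, but the geometric decay of the mesh sizes makes this harmless. If $l$ is the largest index with $x\in D_l$, the integrand at $x$ is at least
$$\Phi(1/\varepsilon_l)\ge\frac1{h_l}\ge(1-q)\sum_k\frac{\mathbf 1_{D_k}(x)}{h_k}.$$
With $c=1-q$, the pattern therefore occurs with probability at most
$$e^{2n}\prod_ke^{-c(N_k-5)}.\tag{A.2}$$

Multiply (A.1) by (A.2), and sum over all sizes with $\sum_kN_k>Kn$. The probability that some chain violates the assertion is at most
$$4m\Big(e^{9/4-cK/2}\sum_{N\ge5}2N^2e^{5c-cN/2}\Big)^n.$$
For a large enough constant $K$, this is at most $4m\,e^{-2^m}$. The Borel–Cantelli lemma finishes the proof. ∎
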